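\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tH}{\tilde{H}}

\title{Hom complexes of graphs whose codomains are locally Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}
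\subjclass[2020]{Primary 05C15; Secondary 55U10, 20F65}
\keywords{Hom complex; Helly graph; aspherical space; universality}

\begin{document}

\begin{abstract}
A graph $H$ is locally Helly if, for each vertex $c$, the sets $N(c)\cap N(y)$ have the Helly property. Square-free graphs are the simplest examples. We show that if $G$ is connected and $H$ is connected and locally Helly, then every component of $\Hom(G,H)$ is aspherical and homotopy equivalent to a covering space of a component of $\Hom(K_2,H)$, and we determine this covering. The hypothesis is optimal among classes closed under one-point unions: if a simple graph $H$ is not locally Helly, then after a triangle is attached at each vertex of $H$, every finite connected simplicial complex occurs, up to homotopy, as a component of some $\Hom(G,H)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
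The Hom complex $\Hom(G,H)$ is a space whose vertices are the graph homomorphisms from $G$ to $H$. It grew out of Lov\'asz's topological bound for the chromatic number \cite{Lovasz,BK}, and its connected components are the subject of the homomorphism reconfiguration problem \cite{Wrochna}. In this paper we fix the codomain $H$ and ask which homotopy types occur as $G$ varies. Throughout the introduction, $G$ and $H$ are finite connected graphs with at least one edge. Loops are allowed unless a graph is called simple.

\v{C}uki\'c and Kozlov \cite{CK} computed the Hom complexes between cycles, and Fujii et al.\ \cite{Fujii} treated an arbitrary domain and a cycle as the codomain. The most general result of this kind known to us is the following. It concerns square-free graphs, that is, simple graphs containing no $4$-cycle.

\begin{theorem}[Matsushita \cite{Mat}; Fujii--Kimura--Nozaki \cite{FKN}]\label{thm:old}
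If $H$ is square-free, then each component of $\Hom(G,H)$ has the homotopy type of a point, a circle, $H$, or a connected double cover of $H$. Only the first two occur when $G$ is non-bipartite.
\end{theorem}

Both proofs rely on the universal covering of $H$ being a tree. We replace square-freeness by a weaker condition, under which the relevant covering may have squares and high-dimensional flats. A family of sets has the \emph{Helly property} if every non-empty subfamily in which any two members meet has a common element. We write $N(c)$ for the set of vertices adjacent to $c$.

\begin{definition}
A graph $H$ is \emph{locally Helly} if, for every vertex $c$, the family $\{N(c)\cap N(y) \mid y\in V(H)\}$ has the Helly property.
\end{definition}

In a square-free graph, $N(c)\cap N(y)$ has at most one element for $y\neq c$, so the condition holds trivially. Further examples are given in Example~\ref{ex}.

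The complex $\Hom(K_2,H)$ is either connected or has two isomorphic components. Let $\BB(H)$ denote a component. We say that $H$ has \emph{cyclic centralizers} if, for each non-trivial element $g$ of the $2$-fundamental group $\pi_1^2(H)$ (see Subsection~\ref{sub:cover}), the even elements commuting with $g$ form a cyclic, possibly trivial, group. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $H$ is locally Helly. Then every component of $\Hom(G,H)$ is aspherical and is homotopy equivalent to a connected covering space of $\BB(H)$. If in addition $H$ has cyclic centralizers, then every component is homotopy equivalent to a point, a circle or $\BB(H)$, and only the first two occur when $G$ is non-bipartite.
\end{theorem}

If $H$ is square-free, then $\pi_1^2(H)$ is free and $\BB(H)$ is homotopy equivalent to $H$ or to a connected double cover of $H$. Thus Theorem~\ref{thm:old} is a special case. Here are two applications to graphs with many $4$-cycles.

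\begin{corollary}\label{cor:app}
\begin{enumerate}[(1)]
\item Let $K_{p/q}$ be a circular complete graph with $p/q>2$. All components of all complexes $\Hom(G,K_{p/q})$ are homotopy equivalent to points or circles if and only if $p/q<4$.
\item Let $H$ be a simple quadrangulation of a closed surface $\Sigma$ with $\chi(\Sigma)<0$. Suppose that all degrees are at least $4$ and that every $4$-cycle bounds a face. Then each component of $\Hom(G,H)$ is homotopy equivalent to a point, a circle, $\Sigma$, or a connected double cover of $\Sigma$.
\end{enumerate}
\end{corollary}

The value $4$ in (1) is also the threshold in the complexity dichotomy for circular recoloring \cite{BMMN}.

\subsection{Fundamental groups and periodic walks}\label{sub:intro2}
We can say exactly which covering of $\BB(H)$ occurs. Let $f\colon G\to H$ be a graph homomorphism and $\Hom(G,H)_f$ the component containing it. Fix $v\in V(G)$, and put $\Gamma=\pi_1^2(G,v)$ and $K=f_*(\Gamma)$. Let $\tf\colon\tG\to\tH$ be the based lift of $f$ to the universal $2$-coverings.

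An infinite walk $(x_0,x_1,\ldots)$ in $\tG$ is \emph{periodic} if there are $P\ge1$ and $\gamma\in\Gamma$ with $x_{t+P}=\gamma x_t$ for all $t$. In other words, it is a lift of a closed walk of $G$ repeated forever. Such a walk is \emph{tight} if $d(\tf(x_0),\tf(x_t))=t$ for all $t$. It \emph{blocks} an element $\zeta\in\pi_1^2(H,f(v))$ if
\[ d(\tf(x_0),\zeta\tf(x_t))>t \qquad\text{for all } t\ge 0.\]

\begin{theorem}\label{thm:pi1}
Suppose that $H$ is locally Helly. Then $\pi_1(\Hom(G,H)_f)$ is isomorphic to the subgroup of $\pi_1^2(H,f(v))$ consisting of the even elements which commute with $K$ and are blocked by no periodic walk. If no periodic walk is tight, this subgroup is the whole even part of the centralizer of $K$.
\end{theorem}

This extends Wrochna's description \cite{Wrochna} of the realizable closed walks in a square-free graph, where tight closed walks already appear as the obstruction. Our proofs of Theorems~\ref{thm:main} and~\ref{thm:pi1} use the equivariant covering of $\Hom(G,H)_f$ constructed by Matsushita \cite{Mat}. The new step is to show that this covering is homotopy equivalent to the clique complex of a Helly graph. The main outside tool is the local-to-global theorem of Chalopin, Chepoi, Hirai and Osajda \cite{CCHO}.

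\subsection{Optimality and the universality problem}
Call $H$ \emph{universal} if every finite connected simplicial complex is homotopy equivalent to a component of $\Hom(G,H)$ for some $G$. Earlier universality theorems let the codomain vary \cite{DocU}, or allow one to project the solution space onto some of the variables \cite{SW,Meyer}. Here the codomain is fixed and no projection is taken.

\begin{theorem}\label{thm:dich}
Let $H$ be a simple graph in which every vertex is incident with at least two edges that lie in no $4$-cycle. If $H$ is not locally Helly, then $H$ is universal.
\end{theorem}

For these graphs, Theorems~\ref{thm:main} and~\ref{thm:dich} form a dichotomy, and every simple graph becomes one of them when a triangle is attached at each vertex. A \emph{one-point union} of two graphs is obtained by identifying a vertex of one with a vertex of the other. The class of square-free graphs contains $K_3$ and is closed under one-point unions. Among all such classes, both hypotheses of Theorem~\ref{thm:main} are best possible.

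\begin{corollary}\label{cor:opt}
Consider the classes of finite connected simple graphs which contain $K_3$ and are closed under one-point unions.
\begin{enumerate}[(1)]
\item The locally Helly graphs form the largest such class for whose members $H$ all components of all $\Hom(G,H)$ are aspherical. Any such class not contained in it has a universal member.
\item The locally Helly graphs with cyclic centralizers form the largest such class for whose members $H$ each component of each $\Hom(G,H)$ is homotopy equivalent to a point, a circle or $\BB(H)$.
\end{enumerate}
\end{corollary}

One might hope that an individual graph has only aspherical components exactly when it folds to a locally Helly graph. This is false. A graph is \emph{stiff} if $N(x)\subset N(y)$ implies $x=y$, so that it admits no fold.

\begin{proposition}\label{prop:example}
There is a stiff bipartite graph $H_0$ with $13$ vertices which is not locally Helly, and such that all components of all $\Hom(G,H_0)$ are contractible.
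\end{proposition}

Thus the assumption on edges in Theorem~\ref{thm:dich} cannot simply be dropped. We do not obtain a characterization of the individual graphs with only aspherical components, and we do not know whether all other graphs are universal.

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:lh} studies locally Helly graphs and their universal $2$-coverings. In Section~\ref{sec:contr} we prove that the equivariant covering is contractible. Section~\ref{sec:pi1} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:pi1}, and Section~\ref{sec:univ} those of Theorem~\ref{thm:dich} and Corollary~\ref{cor:opt}. Proposition~\ref{prop:example} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
A graph is a set with a symmetric relation $\sim$. It is \emph{simple} if no vertex is looped, and \emph{reflexive} if every vertex is. The path metric is denoted by $d$. In the product $G\times H$, we have $(x,y)\sim(x',y')$ if $x\sim x'$ and $y\sim y'$. Let $I_n$ be the reflexive path on $\{0,\ldots,n\}$. A \emph{clique} of a reflexive graph is a non-empty set of pairwise adjacent vertices, and the finite cliques form the \emph{clique complex}.

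\subsection{Poset topology}
We identify a poset with its order complex. For a set $X$, let $\SSS(X)$ be the poset of non-empty subsets of $X$. It is contractible unless $X$ is empty. Quillen's fiber lemma \cite[Theorem~10.5]{Bjorner} says that a monotone map $\varphi\colon P\to Q$ is a homotopy equivalence if all $\varphi^{-1}(Q_{\le q})$ are contractible, or if all $\varphi^{-1}(Q_{\ge q})$ are. We mostly use it in the following form.

\begin{lemma}\label{lem:elim}
Let $Z$ be a downward closed subset of a product $P\times Q$ of posets. Suppose that each $Z_p=\{q\mid (p,q)\in Z\}$ is empty or contractible. Then the projection $Z\to\{p\in P\mid Z_p\ne\emptyset\}$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The descending closure operator $(p',q)\mapsto(p,q)$ deformation retracts the subposet $\{(p',q)\in Z\mid p'\ge p\}$ onto $\{p\}\times Z_p$. Apply the fiber lemma.
\end{proof}

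\subsection{Hom complexes}
A \emph{multi-homomorphism} from $T$ to $J$ is a map $\eta\colon V(T)\to\SSS(V(J))$ such that $a\sim b$ whenever $x\sim y$, $a\in\eta(x)$ and $b\in\eta(y)$. Ordered by pointwise inclusion, these form the poset $\Hom(T,J)$. The \emph{neighborhood complex} $\NNN(J)$ consists of the finite sets of vertices with a common neighbor. For locally finite $J$, Lemma~\ref{lem:elim} gives the familiar equivalence $\Hom(K_2,J)\simeq\NNN(J)$.

Let $R(T,J)$ be the reflexive graph whose vertices are the homomorphisms $T\to J$, where $g\sim h$ if $g(x)\sim h(y)$ for all $x\sim y$. For a reflexive graph $Z$, a homomorphism $Z\to R(T,J)$ is the same thing as a homomorphism $T\times Z\to J$.

If a group $\Gamma$ acts on $T$ and $J$, then it acts on $R(T,J)$ by $(\gamma\cdot g)(x)=\gamma g(\gamma^{-1}x)$. The fixed vertices are the equivariant homomorphisms, and they induce a subgraph $R(T,J)^\Gamma$. We write $\Hom^\Gamma(T,J)$ for the poset of equivariant multi-homomorphisms. For trivial $\Gamma$, the next lemma is well known (see \cite{DocX}).

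\begin{lemma}\label{lem:clique}
Suppose that $J$ is locally finite, that $T$ has no isolated vertex, and that $\Gamma$ acts freely on $V(T)$ with finitely many orbits. Then $R(T,J)^\Gamma$ is locally finite, and its clique complex is homotopy equivalent to $\Hom^\Gamma(T,J)$ by a map fixing each equivariant homomorphism.
\end{lemma}
\begin{proof}
An equivariant homomorphism is determined by finitely many values, and adjacent homomorphisms have values at distance at most $2$. This gives local finiteness. Send a clique $\sigma$ to the multi-homomorphism $\eta_\sigma(x)=\{g(x)\mid g\in\sigma\}$. Send $\eta\in\Hom^\Gamma(T,J)$ to the clique $\sigma_\eta$ of equivariant homomorphisms $g\le\eta$, which is non-empty because the action on $V(T)$ is free. These maps are monotone and satisfy $\sigma\subset\sigma_{\eta_\sigma}$ and $\eta_{\sigma_\eta}\le\eta$. Hence they are homotopy inverse to each other.
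\end{proof}

\subsection{$2$-coverings and realizable elements}\label{sub:cover}
We follow \cite{Mat17} and \cite[Section~2]{Mat}. The \emph{$2$-fundamental group} $\pi_1^2(H,w)$ is the group of closed walks at $w$, modulo inserting or deleting a backtrack and changing a single inner vertex. For simple $H$, it is the fundamental group of the complex obtained by filling all $4$-cycles. The classes of even length form the \emph{even part} $\pi_1^2(H,w)_{ev}$. By \cite[Theorem~1.1]{Mat17}, for non-isolated $w$ we have
\begin{equation}\label{eq:nbhd}
\pi_1^2(H,w)_{ev}\cong\pi_1(\NNN(H),w).
\end{equation}

Put $N^2(x)=\bigcup_{y\in N(x)}N(y)$. A \emph{$2$-covering} is a homomorphism $p$ which maps $N(x)$ and $N^2(x)$ bijectively onto $N(p(x))$ and $N^2(p(x))$ for every $x$. A connected graph $H$ has a \emph{universal $2$-covering} $p_H\colon\tH\to H$, where $\tH$ is connected and bipartite and $\pi_1^2(\tH)$ is trivial. The group $\pi_1^2(H,w)$ acts on $\tH$, freely and transitively on each fiber. Its even elements are those preserving the two color classes.

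In the notation of Subsection~\ref{sub:intro2}, $\Gamma$ acts on $\tH$ through $f_*$, and $\tf$ is equivariant. Let $\Hom^\Gamma(\tG,\tH)_{\tf}$ be the component containing $\tf$, and put
\[ \Pi(f,v)=\{\zeta\in\pi_1^2(H,f(v))\mid \zeta\tf\in\Hom^\Gamma(\tG,\tH)_{\tf}\}.\]
By \cite[Theorem~5.1]{Mat}, this is the group of \emph{realizable} elements. The following theorem holds for arbitrary $H$.

\begin{theorem}[{\cite[Proposition~3.1 and Theorem~1.5]{Mat}}]\label{thm:cover}
The natural map $\Hom^\Gamma(\tG,\tH)_{\tf}\to\Hom(G,H)_f$ is a covering map, and there is an exact sequence
\[1\to\pi_1(\Hom^\Gamma(\tG,\tH)_{\tf})\to\pi_1(\Hom(G,H)_f)\to\Pi(f,v)\to1.\]
\end{theorem}

\subsection{Helly graphs}
In a reflexive graph, let $\Ball(x,r)$ be the set of vertices at distance at most $r$ from $x$. A connected reflexive graph is \emph{Helly} if its balls have the Helly property. A reflexive graph is \emph{clique-Helly} if its maximal cliques have the Helly property.

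\begin{theorem}[{\cite[Chapter~3]{CCHO}; see also \cite[Theorem~4.2]{CCGHO}}]\label{thm:CCHO}
A connected, locally finite, reflexive graph is Helly if and only if it is clique-Helly and its clique complex is simply connected. In that case the clique complex is contractible.
\end{theorem}

\subsection{Notation and conventions}
From now on, $G$ and $H$ denote finite connected graphs with at least one edge. The symbols $f$, $v$, $\Gamma$, $K$ and $\tf$ are as in Subsection~\ref{sub:intro2}. The graphs $\tG$ and $\tH$ are locally finite, bipartite, and have no isolated vertex.

\section{Locally Helly graphs}\label{sec:lh}

\subsection{A criterion and examples}
The following lemma is an instance of the Berge--Duchet criterion \cite{BD}.

\begin{lemma}\label{lem:triple}
A locally finite graph is locally Helly if and only if the following holds: for any vertices $a_1,a_2,a_3$ with a common neighbor, there is a vertex $m$ adjacent to every vertex that is adjacent to $a_j$ for at least two indices $j$.
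\end{lemma}
\begin{proof}
Let $c$ be a common neighbor of the $a_j$. The sets $N(c)\cap N(y)$, where $y$ is adjacent to at least two of the $a_j$, meet pairwise. In a locally Helly graph they have a common element $m$, as required.

For the converse, let the sets $N(c)\cap N(y_i)$, $1\le i\le k$, meet pairwise, where $k\ge3$. By induction on $k$, for $j=1,2,3$ there is $a_j$ lying in all of these sets except possibly the $j$th. The corresponding vertex $m$ is adjacent to $c$ and to all $y_i$.
\end{proof}

\begin{example}\label{ex}
The following graphs are locally Helly.
\begin{enumerate}[(1)]
\item Graphs $H$ such that $H\times K_2$ has no induced subgraph isomorphic to the $3$-cube minus a vertex. Indeed, if none of $a_1,a_2,a_3$ can serve as $m$, then they, a common neighbor and three witnesses of the failure give such a subgraph.
\item The graphs $K_{p/q}$ with $2\le p/q<4$. Here the vertex set is $\ZZ/p$, and $N(c)=\{c+q,\ldots,c+p-q\}$ is an arc with $L=p-2q+1$ points. Two such arcs can meet in two separate pieces only if $2L\ge p+2$, that is, if $p\ge4q$. So the sets $N(c)\cap N(y)$ are intervals of $N(c)$.
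\item Simple quadrangulations of closed surfaces in which all degrees are at least $4$ and every $4$-cycle bounds a face. For $y\ne c$, any two elements of $N(c)\cap N(y)$ are consecutive around $c$. So the non-empty sets of this form are vertices or edges of a cycle of length at least $4$.
\item Products of locally Helly graphs, since the sets $N(c)\cap N(y)$ in a product are products of such sets.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:cliquehelly}
Let $T$ be a finite graph without isolated vertices, and let $J$ be locally finite and locally Helly. Then $R(T,J)$ is clique-Helly.
\end{lemma}
\begin{proof}
Let $g_1,g_2,g_3$ be pairwise adjacent in $R(T,J)$. For $x\in V(T)$, the vertices $g_j(x)$ have the common neighbor $g_1(y)$, where $y\sim x$. Let $m(x)$ be a vertex given by Lemma~\ref{lem:triple} for this triple. If $h$ is adjacent to at least two of the $g_j$, then $m(x)\sim h(y)$ for all $x\sim y$. Taking $h=g_j$, we see that $m(x)$ is adjacent to $g_1(y)$, $g_2(y)$ and $g_3(y)$, and hence to $m(y)$. So $m$ is a homomorphism, and it is adjacent to every such $h$.

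Now let $\sigma_1,\ldots,\sigma_k$ be pairwise intersecting maximal cliques with $k\ge3$. By induction on $k$, for $j=1,2,3$ there is $g_j\in\bigcap_{i\ne j}\sigma_i$. The $g_j$ are pairwise adjacent, and each $\sigma_i$ contains at least two of them. Thus $m$ is adjacent to all of $\sigma_i$, and belongs to $\sigma_i$ by maximality. Since $R(T,J)$ is locally finite, it is enough to consider finite families.
\end{proof}

\subsection{The universal $2$-covering}
For $c\in V(\tH)$ and $r\ge0$, the \emph{half-ball} $D(c,r)$ is the set of terminal points of the walks of length $r$ starting at $c$. It consists of the vertices $u$ with $d(c,u)\le r$ and $d(c,u)\equiv r \pmod 2$.

Bipartite graphs whose half-balls have the Helly property are the absolute bipartite retracts of \cite{BDS}, also called bi-Helly graphs. Hoda and Huang \cite{HH} deduce this property from an auxiliary Helly graph in another setting, and we proceed in a similar spirit.

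\begin{proposition}\label{prop:halfball}
If $H$ is locally Helly, then the half-balls of $\tH$ have the Helly property.
\end{proposition}
\begin{proof}
We first check that $\tH$ is locally Helly. Let $c,y\in V(\tH)$ have a common neighbor $a_0$. A common neighbor of $p_H(c)$ and $p_H(y)$ has a lift in $N(c)$ and a lift in $N(y)$. Both lie in $N^2(a_0)$, so they coincide. Hence the bijection $N(c)\to N(p_H(c))$ maps $N(c)\cap N(y)$ onto $N(p_H(c))\cap N(p_H(y))$, and the Helly property lifts.

Let $J$ be obtained from $\tH$ by attaching a new leaf $c^*$ to each vertex $c$. A new set $N(c)\cap N(y)$ either equals $N(c)$ or has at most one element, so $J$ is locally Helly. Also $J$ is bipartite and $\pi_1^2(J)$ is trivial.

Let $D(c_i,r_i)$ be pairwise intersecting half-balls of $\tH$. They lie in one color class $A$ of $J$. Regard the edges of $J$ as pairs $(a,b)$ with $a\in A$. Edges with a common end are adjacent in $R(K_2,J)$, and these pairs form a component $E$ of $R(K_2,J)$. By Lemma~\ref{lem:cliquehelly}, $E$ is clique-Helly. By Lemma~\ref{lem:clique} and \eqref{eq:nbhd}, its clique complex is simply connected. So $E$ is Helly by Theorem~\ref{thm:CCHO}.

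Let $e_i\in V(E)$ be the edge joining $c_i$ and $c_i^*$. There is a walk of length $r_i+r_j$ from $c_i$ to $c_j$, and its edges show that $d_E(e_i,e_j)\le r_i+r_j+1$. Hence the balls $\Ball(e_i,r_i+1)$ meet pairwise and have a common element $(a,b)$.

Take a walk $(a,b)=(a_0,b_0),(a_1,b_1),\ldots$ of length $r_i+1$ in $E$ ending at $e_i$. Then $(a_0,b_1,a_2,\ldots)$ is a walk of length $r_i+1$ in $J$ from $a$ to an end of $e_i$. Since $a\in A$ and $D(c_i,r_i)\subset A$, parity shows that this end is $c_i^*$. Deleting the last step gives a walk of length $r_i$ from $a$ to $c_i$. Finally, let $\lambda\colon J\to\tH$ be a retraction sending each $c^*$ to a neighbor of $c$ in $\tH$. Then $\lambda(a)\in D(c_i,r_i)$ for every $i$.
\end{proof}

\section{Contractibility}\label{sec:contr}

Throughout this section $H$ is locally Helly. Our aim is the following theorem.

\begin{theorem}\label{thm:contr}
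The poset $\Hom^\Gamma(\tG,\tH)_{\tf}$ is contractible.
\end{theorem}

\subsection{Outline of the proof}
Let $\RRR$ be the subgraph of $R(\tG,\tH)$ induced by those $g$ for which $d(\tf(x),g(x))$ is even for all $x$. It is a union of components. Let $\CC$ be the component containing $\tf$. It is $\Gamma$-invariant, and we let $\CC^\Gamma$ be the subgraph induced by its equivariant elements.

We first compute the metric of $\RRR$ and show that $\CC$, which need not be locally finite, is Helly. We then show that the Helly property descends to the locally finite graph $\CC^\Gamma$, to which Theorem~\ref{thm:CCHO} applies.

\subsection{The graph $\CC$}
The next lemma is the usual extension property of absolute retracts.

\begin{lemma}\label{lem:ext}
Let $T$ be a connected bipartite graph and $S$ a non-empty set of its vertices. Suppose that $\varphi\colon S\to V(\tH)$ satisfies $\varphi(s')\in D(\varphi(s),d(s,s'))$ for all $s,s'\in S$. Then $\varphi$ extends to a homomorphism $T\to\tH$.
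\end{lemma}
\begin{proof}
By Zorn's lemma, it suffices to extend $\varphi$ to one more vertex $t$ while keeping the hypothesis. For $s,s'\in S$, the number $d(s,t)+d(t,s')$ is at least $d(s,s')$ and has the same parity. So there is a walk of this length from $\varphi(s)$ to $\varphi(s')$. Hence the half-balls $D(\varphi(s),d(s,t))$ meet pairwise. By Proposition~\ref{prop:halfball} they have a common element, which we take as $\varphi(t)$.
\end{proof}

For $x,y\in V(\tG)$ and $n\ge0$, let $\rho_n(x,y)$ be the least integer which is at least $\max\{n,d(x,y)\}$ and is congruent to $d(x,y)$ modulo $2$.

\begin{proposition}\label{prop:metric}
\begin{enumerate}[(1)]
\item Two vertices $g,h$ of $\RRR$ are at distance at most $n$ if and only if
\begin{equation}\label{eq:metric}
d(g(x),h(y))\le\rho_n(x,y)\qquad\text{for all } x,y\in V(\tG).
\end{equation}
\item The graph $\CC$ is Helly.
\end{enumerate}
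\end{proposition}
\begin{proof}
Let $Z$ be a connected reflexive graph. The graph $\tG\times Z$ is connected and bipartite, and the distance from $(x,s)$ to $(y,t)$ in it is $\rho_{d(s,t)}(x,y)$. By Lemma~\ref{lem:ext}, a non-empty family $(g_s)_{s\in S}$ of vertices of $\RRR$, with $S\subset V(Z)$, therefore extends to a homomorphism $Z\to\RRR$ if and only if
\[ d(g_s(x),g_t(y))\le\rho_{d(s,t)}(x,y)\qquad\text{for all } s,t\in S \text{ and } x,y\in V(\tG).\]
The parity requirement of the lemma holds by the definition of $\RRR$. The inequalities with $s=t$ are automatic.

For $n\ge1$, part (1) is the case $Z=I_n$ and $S=\{0,n\}$. For $n=0$ it is clear.

For (2), let the balls $\Ball(g_i,r_i)$ of $\CC$ meet pairwise. If some $r_i$ is $0$, then $g_i$ lies in all of them. Otherwise, let $Z$ be the reflexive tree consisting of a center and, for each $i$, a path of length $r_i$ issuing from it. Assign $g_i$ to the far end of the $i$th path. Since $d(g_i,g_j)\le r_i+r_j$, part (1) shows that this assignment extends to $Z$. The image of the center lies in every ball.
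\end{proof}

\subsection{Equivariant homomorphisms}
The first half of the next proof is the standard argument for finding an invariant clique in a Helly graph. The second half uses that the action on $\tG$ is free.

\begin{lemma}\label{lem:descent}
Let $X\subset V(\CC)$ be the intersection of a non-empty family of balls. If $X$ is non-empty and $\Gamma$-invariant, then it contains an equivariant homomorphism.
\end{lemma}
\begin{proof}
The diameter $\delta$ of $X$ is finite. If $\delta\ge2$, put
\[X'=X\cap\bigcap_{g\in X}\Ball(g,\delta-1).\]
The balls defining $X$, together with the new ones, meet pairwise because $2(\delta-1)\ge\delta$. So $X'$ is a non-empty invariant intersection of balls, and its diameter is less than $\delta$. Repeating this, we may assume that $X$ is a clique.

Fix $g_0\in X$ and representatives $x_1,\ldots,x_r$ of the $\Gamma$-orbits in $V(\tG)$. Define an equivariant map $h$ by
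\[ h(\gamma x_j)=\gamma g_0(x_j)=(\gamma\cdot g_0)(\gamma x_j).\]
For each $x$, the value $h(x)$ is the value at $x$ of some member of $X$. As $X$ is a clique, $h$ is a homomorphism, and it lies in $\RRR$. Each inequality in \eqref{eq:metric} involves only one value of $h$. Hence $h$ lies in every ball containing $X$, and so $h\in X$.
\end{proof}

\begin{proposition}\label{prop:fixed}
The graph $\CC^\Gamma$ is connected, isometrically embedded in $\CC$, and Helly.
\end{proposition}
\begin{proof}
Balls centered at equivariant homomorphisms are $\Gamma$-invariant. If $g,h\in V(\CC^\Gamma)$ are at distance $n\ge1$ in $\CC$, then $\Ball(g,1)\cap\Ball(h,n-1)$ contains a vertex of $\CC^\Gamma$ by Lemma~\ref{lem:descent}. The first two claims follow by induction on $n$.

Given pairwise intersecting balls of $\CC^\Gamma$, consider the balls of $\CC$ with the same centers and radii. Their intersection is non-empty by Proposition~\ref{prop:metric}, and it meets $\CC^\Gamma$ by Lemma~\ref{lem:descent}.
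\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
By Proposition~\ref{prop:fixed}, $\CC^\Gamma$ is the component of $R(\tG,\tH)^\Gamma$ containing $\tf$, and it is Helly. By Lemma~\ref{lem:clique}, it is locally finite and its clique complex is homotopy equivalent to $\Hom^\Gamma(\tG,\tH)_{\tf}$. Now apply Theorem~\ref{thm:CCHO}.
\end{proof}

\section{Fundamental group of $\Hom(G,H)_f$}\label{sec:pi1}

We continue to assume that $H$ is locally Helly. By Theorems~\ref{thm:cover} and~\ref{thm:contr}, $\Hom(G,H)_f$ is a $K(\Pi(f,v),1)$-space. It remains to identify $\Pi(f,v)$.

\subsection{Periodic walks}
Fix a vertex $o$ of $\tH$. Let $\Delta(w)$ be the set of neighbors of $w$ which are closer to $o$ than $w$ is. A step from $w$ to a neighbor $w'$ is \emph{ascending} if $w'\notin\Delta(w)$, that is, if $d(o,w')=d(o,w)+1$. The next lemma makes geodesics recognizable with finitely many states, as in the theory of cone types. Note that the right-hand side depends on $o$ only through $\Delta(w)$.

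\begin{lemma}\label{lem:state}
If the step from $w$ to $w'$ is ascending, then
\[\Delta(w')=\{w\}\cup\{u\in N(w')\mid N(u)\cap\Delta(w)\neq\emptyset\}.\]
\end{lemma}
\begin{proof}
The right-hand side is clearly contained in $\Delta(w')$. Let $u\in\Delta(w')\setminus\{w\}$. Then $k=d(o,u)=d(o,w)$ is positive, and the half-balls $D(u,1)$, $D(w,1)$ and $D(o,k-1)$ meet pairwise. A common element lies in $N(u)\cap\Delta(w)$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $g\in V(\RRR)$ be equivariant. Then $g\notin V(\CC)$ if and only if there is a periodic walk $(x_t)$ in $\tG$ with $d(\tf(x_0),g(x_t))>t$ for all $t\ge0$. Any such walk is tight.
\end{proposition}
\begin{proof}
If $g$ is at distance $n$ from $\tf$, then \eqref{eq:metric} gives $d(\tf(x_0),g(x_t))\le\rho_n(x_0,x_t)\le t$ for every walk $(x_t)$ and every $t\ge n$. So no such walk exists.

The function $d(\tf(x),g(x))$ is $\Gamma$-invariant, and hence has a maximum $M$. Suppose that $g\notin V(\CC)$. By Proposition~\ref{prop:metric}, for each $n$ there are $x$ and $y$ with $d(\tf(x),g(y))>\rho_n(x,y)$. So there are arbitrarily long walks $(x_0,\ldots,x_\ell)$ with $d(\tf(x_0),g(x_\ell))>\ell$. For such a walk put
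\[ o=\tf(x_0),\qquad w_t=g(x_t),\qquad \varphi(t)=d(o,w_t)-t.\]
An ascending step of $(w_t)$ preserves $\varphi$, and any other step decreases it by $2$. Since $\varphi(0)\le M$ and $\varphi(\ell)>0$, the function $\varphi$ is positive and at most $M/2$ steps are not ascending.

The pair $(p_G(x_t),p_H(\Delta(w_t)))$ takes at most $|V(G)|\,2^{|V(H)|}$ values. Hence, for large $\ell$, there are times $s$ and $s+P$ with $P\ge1$ which give the same pair and between which all steps are ascending. Choose $\gamma\in\Gamma$ with $x_{s+P}=\gamma x_s$. Then $w_{s+P}=\gamma w_s$. The sets $\gamma\Delta(w_s)$ and $\Delta(w_{s+P})$ lie in $N(w_{s+P})$ and have the same image under $p_H$, so they are equal.

Discard the vertices after $x_{s+P}$ and continue the walk by the rule $x_{t+P}=\gamma x_t$ for $t\ge s$. We still write $w_t=g(x_t)$, so that $w_{t+P}=\gamma w_t$ for $t \ge s$. Suppose that $\Delta(w_{t+P})=\gamma\Delta(w_t)$ and that the step from $w_t$ is ascending. Then the step from $w_{t+P}$ is ascending too, and Lemma~\ref{lem:state} gives $\Delta(w_{t+1+P})=\gamma\Delta(w_{t+1})$. By induction, all steps after time $s$ are ascending. Therefore, for $t\ge s$,
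\[ d(\tf(x_s),g(x_t))\ge d(o,w_t)-s=\varphi(s)+t-s>t-s.\]
So $(x_t)_{t\ge s}$ is a periodic walk of the required kind.

Finally, let $(x_t)_{t\ge 0}$ be any walk as in the statement, with period $P$. For $j,k\ge1$, periodicity and equivariance give
\[ k\,d(\tf(x_0),\tf(x_{jP}))\ge d(\tf(x_0),\tf(x_{kjP}))>kjP-M.\]
Letting $k\to\infty$ yields $d(\tf(x_0),\tf(x_{jP}))=jP$ for all $j$. So the walk is tight.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pi1}}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
Let $\zeta\in\pi_1^2(H,f(v))$. Since this group acts freely on $V(\tH)$, the map $\zeta\tf$ is equivariant if and only if $\zeta$ commutes with $K$. It lies in $\RRR$ if and only if $\zeta$ is even. By Lemma~\ref{lem:clique} and Proposition~\ref{prop:fixed}, $\zeta$ belongs to $\Pi(f,v)$ if and only if $\zeta\tf$ is equivariant and lies in $\CC$. Both assertions now follow from Proposition~\ref{prop:block} with $g=\zeta\tf$.
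\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K$ is trivial, then $\tf$ has finite image, so no periodic walk is tight and $\Pi(f,v)=\pi_1^2(H,f(v))_{ev}$. The case $G=K_2$ shows that $\BB(H)$ is a $K(\pi_1^2(H)_{ev},1)$-space. In general $\Pi(f,v)$ is a subgroup of the even part. The corresponding covering of $\BB(H)$ is a $K(\Pi(f,v),1)$-space, and is therefore homotopy equivalent to $\Hom(G,H)_f$.

Suppose that $H$ has cyclic centralizers. If $K$ is trivial, then $\Hom(G,H)_f\simeq\BB(H)$. Otherwise $\Pi(f,v)$ is cyclic. It is torsion-free, being the fundamental group of a finite aspherical complex. So $\Hom(G,H)_f$ is homotopy equivalent to a point or a circle. If $G$ is non-bipartite, then $K$ contains an odd element and is non-trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
By \cite[Sections~3 and~4]{AAFPP}, $\NNN(K_{p/q})$ is homotopy equivalent to a circle if $2<p/q<4$, and to a non-empty wedge of spheres of dimension at least $2$ if $p/q\ge4$. In the first case we apply Example~\ref{ex}(2) and Theorem~\ref{thm:main}. In the second case $G=K_2$ gives a component which is not aspherical.

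In (2), $H$ is locally Helly by Example~\ref{ex}(3). The group $\pi_1^2(H)$ is $\pi_1(\Sigma)$, in which non-trivial elements have cyclic centralizers. Its even part has index at most $2$, so $\BB(H)$ is homotopy equivalent to $\Sigma$ or to a connected double cover of $\Sigma$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{Boolean systems}
Consider a finite set of variables. A \emph{literal} is a pair $(p,\varepsilon)$, where $p$ is a variable and $\varepsilon\in\{+,-\}$. A \emph{system} is a finite family of non-empty sets of literals, called \emph{forbidden sets}. A \emph{state} $s$ assigns to each variable $p$ a non-empty subset $s(p)$ of $\{+,-\}$. The literal $(p,\varepsilon)$ is \emph{active} if $\varepsilon\in s(p)$, and a set of literals is active if all its members are.

Let $\Sol$ be the poset of states in which no forbidden set is active. This is the cubical solution complex of a Boolean formula, as studied in \cite{SW}.

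\begin{lemma}\label{lem:system}
For every finite non-empty simplicial complex $X$, there is a system with $\Sol\simeq X$ whose variables can be given types $1$, $2$, $3$ so that the literals in each forbidden set have distinct types.
\end{lemma}
\begin{proof}
Take the simplices of $X$ as variables. Forbid $\{(p,+),(q,+)\}$ whenever $p$ and $q$ are incomparable, and forbid the set of all $(p,-)$. An element $s$ of $\Sol$ then amounts to a pair of non-empty chains
\[\{p\mid s(p)=\{+\}\}\subset\{p\mid +\in s(p)\}.\]
So $\Sol$ is the face poset of the standard cubical subdivision of the barycentric subdivision of $X$.

We may \emph{split} a forbidden set $F=F_1\sqcup F_2$ by adding a new variable $q$ and replacing $F$ with $F_1\cup\{(q,+)\}$ and $F_2\cup\{(q,-)\}$. Over a state of the old variables, the poset of values of $q$ allowed by these two sets is empty if $F$ is active. Otherwise it is a point or $\SSS(\{+,-\})$. By Lemma~\ref{lem:elim}, splitting preserves the homotopy type of $\Sol$.

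Split repeatedly with $|F_1|=2$ until all forbidden sets have at most three elements, and give all variables type $1$. Then, in each forbidden set, split off the second and third literals, if present, one at a time, using new variables of types $2$ and $3$ respectively.
\end{proof}

\subsection{Construction of the domain}
Let $H$ satisfy the assumptions of Theorem~\ref{thm:dich}, and suppose that it is not locally Helly. Call an edge \emph{free} if it lies in no $4$-cycle. We use the following observation repeatedly:
\begin{equation}\label{eq:free}
\text{if $yw$ is free and $b\in N(w)\setminus\{y\}$, then $N(y)\cap N(b)=\{w\}$.}
\end{equation}
In particular $H$ is stiff, because each vertex is incident with two free edges.

Choose $c$ and a minimal family $y_1,\ldots,y_k$ such that the sets $N(c)\cap N(y_i)$ meet pairwise and have no common element. Then $k\ge3$. Put
\[ S=N(c)\cap N(y_4)\cap\cdots\cap N(y_k),\qquad S_i=S\cap N(y_i)\quad(i=1,2,3).\]
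By minimality, the three sets $S_i$ meet pairwise and have no common element. It follows that $|S_i|\ge2$ and $y_i\ne c$. Fix $a_i\in S_i$. Since $y_i$ and $c$ have two common neighbors, the edge $y_ia_i$ is not free.

For each $i$, there is a closed walk $(w_0,\ldots,w_n)$ at $y_i$ along free edges, with $n\ge3$ and $w_{j-1}\ne w_{j+1}$ for $0<j<n$. To find it, follow free edges without backtracking until a vertex is repeated, and then return along the initial path. We omit the index $i$ from the notation for this walk.

Fix a system as in Lemma~\ref{lem:system}. The graph $G$ will contain a copy of $H$. Let $Y$ be the subposet of $\Hom(G,H)$ consisting of the multi-homomorphisms which restrict to the identity on this copy. Since $H$ is stiff, the identity is comparable with no other element of $\Hom(H,H)$. So $Y$ is a union of components.

To give a new vertex the \emph{list} $N(u_1)\cap\cdots\cap N(u_r)$ means to join it to the copies of $u_1,\ldots,u_r$. In $Y$, this restricts its values to that set. The use of a frozen subgraph to impose lists is standard in reconfiguration (see \cite{BC}). We add the following vertices.
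\begin{enumerate}[(a)]
\item For each variable $p$ of type $i$, a path $v_1,\ldots,v_{n-1}$, where $v_j$ has the list $N(w_j)$. We call $v_1$ the \emph{terminal} of $(p,+)$ and $v_{n-1}$ the terminal of $(p,-)$.
\item For each forbidden set $F$, a vertex $x_F$. Its list is the intersection of $S$ with the sets $N(y_i)$ for the types $i$ which do not occur in $F$.
\item For each forbidden set $F$ and each literal in $F$, of type $i$ and with terminal $t$, two vertices $u$ and $u'$ forming a path $t,u,u',x_F$. The list of $u$ is $N(y_i)$, and the list of $u'$ is $N(a_i)$.
\end{enumerate}
The resulting graph $G$ is finite, simple and connected.

\subsection{Proof of Theorem~\ref{thm:dich}}
It suffices to show that $Y\simeq\Sol$. Indeed, if $X$ is connected, then $Y$ is a single component, and it is homotopy equivalent to $X$.

Suppose that the list of a vertex contains an element adjacent to all elements of the lists of its remaining neighbors. By Lemma~\ref{lem:elim}, deleting this vertex does not change the homotopy type of the poset of multi-homomorphisms respecting the lists. We then say that the vertex can be \emph{deleted}.

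First we consider a variable $p$ of type $i$. Let $Q_p$ be the poset of multi-homomorphisms on the path in (a) which respect the lists. We can delete $v_1,\ldots,v_{n-2}$ in this order, because $w_{j+1}$ lies in the list of $v_j$ and is adjacent to the whole list of $v_{j+1}$. What remains is $\SSS(N(w_{n-1}))$, so $Q_p$ is contractible.

For $\eta\in Q_p$, let $\act(\eta)$ be the set of signs $\varepsilon$ such that the value of $\eta$ at the terminal of $(p,\varepsilon)$ differs from $\{y_i\}$. If $\eta(v_1)=\{y_i\}=\{w_0\}$, then \eqref{eq:free} gives $\eta(v_j)=\{w_{j-1}\}$ for all $j$, by induction. This formula does define an element of $Q_p$, and its value at $v_{n-1}$ is $\{w_{n-2}\}\ne\{y_i\}$. The same argument applies from the other end. Thus $\act\colon Q_p\to\SSS(\{+,-\})$ is a well-defined monotone map, and the preimages of $\{+\}$ and of $\{-\}$ are single points.

Next fix $\eta\in\prod_pQ_p$, and let $s=\act(\eta)$ be the associated state. The extensions of $\eta$ to elements of $Y$ form a product $\prod_FZ_F$, where $Z_F$ involves $x_F$ and the vertices added for $F$ in (c). Consider a literal of type $i$ in $F$, with path $t,u,u',x_F$. The list of $t$ is $N(w)$, where $w$ is $w_1$ or $w_{n-1}$. The edge $y_iw$ is free, so $w\ne a_i$.
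\begin{itemize}
\item Suppose that the literal is active. Then $\eta(t)$ contains some $b\in N(w)\setminus\{y_i\}$. By \eqref{eq:free}, the value at $u$ must be $N(y_i)\cap N(b)=\{w\}$, and then the value at $u'$ must be $N(w)\cap N(a_i)=\{y_i\}$. These values are compatible with $\eta(t)$ and with each other. So the only effect of the path is to restrict $x_F$ to $N(y_i)$.
\item Suppose that the literal is not active. Then $\eta(t)=\{y_i\}$ imposes nothing on $u$ beyond its list. We can delete $u$, since its list contains $a_i$. We can then delete $u'$, since its list contains $c$ and $S\subset N(c)$.
\end{itemize}
Hence $Z_F\simeq\SSS(S\cap\bigcap_{i\in I}N(y_i))$, where $I$ consists of the types which are absent from $F$ or whose literal in $F$ is active. This poset is empty if $I=\{1,2,3\}$, that is, if $F$ is active. Otherwise it is contractible.

By Lemma~\ref{lem:elim}, $Y$ is homotopy equivalent to $\act^{-1}(\Sol)\subset\prod_pQ_p$. For $s\in\Sol$, the poset $\act^{-1}(\Sol_{\le s})$ is a product of points and posets $Q_p$, so it is contractible. The fiber lemma gives $Y\simeq\Sol$. \qed

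\subsection{One-point unions}

\begin{lemma}\label{lem:wedge}
Let $H$ be a one-point union of simple graphs $H_1$ and $H_2$.
\begin{enumerate}[(1)]
\item $H$ is locally Helly if and only if $H_1$ and $H_2$ are.
\item $\pi_1^2(H)\cong\pi_1^2(H_1)*\pi_1^2(H_2)$. If $H_1$ and $H_2$ have cyclic centralizers, then so does $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may discard from any family the member $N(c)$ given by $y=c$. For distinct $c,y\in V(H_j)$, the set $N(c)\cap N(y)$ is the same in $H$ and in $H_j$. If $c$ and $y$ do not lie in a common $H_j$, it has at most one element, and a pairwise intersecting family with such a member has a common element. If $c$ is the identified vertex, the sets coming from $H_1$ are disjoint from those coming from $H_2$. These facts prove (1).

Each $4$-cycle of $H$ lies in $H_1$ or in $H_2$, so van Kampen's theorem gives the free product. In a free product, the centralizer of a non-trivial element of a factor lies in that factor, and an element not conjugate into a factor has cyclic centralizer \cite[Section~4.1]{MKS}. This proves (2).
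\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
By Lemma~\ref{lem:wedge} and Theorem~\ref{thm:main}, the two classes in the statement have the asserted properties. Let $\mathcal{H}$ be any class containing $K_3$ and closed under one-point unions.

Suppose that $H\in\mathcal{H}$ is not locally Helly. Attach a triangle at each vertex of $H$. The resulting graph belongs to $\mathcal{H}$, is not locally Helly by Lemma~\ref{lem:wedge}, and is universal by Theorem~\ref{thm:dich}. This proves (1).

Now suppose that every member of $\mathcal{H}$ satisfies the conclusion in (2). By (1), all members are locally Helly. Let $H\in\mathcal{H}$, let $g\in\pi_1^2(H,w)$ be non-trivial, and let $Z$ be the even part of its centralizer. Let $H_k\in\mathcal{H}$ be obtained by attaching $k$ triangles at $w$. Then $\pi_1^2(H_k,w)$ is the free product of $\pi_1^2(H,w)$ and a free group of rank $k$, so $Z$ is also the even part of the centralizer of $g$ in this group.

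Represent $g$ by a closed walk of length $n\ge5$ containing a backtrack, and view it as a homomorphism $f\colon C_n\to H_k$. The universal $2$-covering of $C_n$ is a line. A tight periodic walk would have to run along this line without turning, and would then pass through a lift of the backtrack. So no periodic walk is tight, and Theorem~\ref{thm:pi1} gives $\pi_1(\Hom(C_n,H_k)_f)\cong Z$. In particular, $Z$ is finitely generated.

If $Z$ were not cyclic, it would be isomorphic to $\pi_1(\BB(H_k))\cong\pi_1^2(H_k)_{ev}$ for every $k$. This group maps onto a subgroup of finite index in $\ZZ^k$, so it needs at least $k$ generators. This is a contradiction for large $k$. Hence $H$ has cyclic centralizers.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:example}}

Put $U=\{0,1\}^3\setminus\{(1,1,1)\}$ and $W=\{1,2,3\}\times\{0,1\}$. Let $H_0$ be the bipartite graph on $U\sqcup W$ in which $u\sim(i,\varepsilon)$ if $u_i=\varepsilon$. This is the vertex--triangle incidence graph of an octahedron with one open face removed.

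No neighborhood is contained in another, so $H_0$ is stiff. For $c=(0,0,0)$ and the three unit vectors $y$, the sets $N(c)\cap N(y)$ are the three $2$-element subsets of $N(c)$. So $H_0$ is not locally Helly.

We may assume that $G$ is bipartite, since otherwise $\Hom(G,H_0)$ is empty. Let $A$ and $B$ be its color classes. By symmetry between them, it suffices to treat the union $Y$ of the components on which $A$ is sent to $W$ and $B$ is sent to $U$.

Let $L=\{t\in[0,1]^3\mid\min_it_i=0\}$, a cubical complex with vertex set $U$. Let $Z$ be the poset of pairs $(\alpha,e)$, where $\alpha\colon A\to\SSS(W)$ and $e=(e_y)_{y\in B}$ is a cell of $L^B$, such that $t_i=\varepsilon$ on $e_y$ whenever $x\sim y$ and $(i,\varepsilon)\in\alpha(x)$.

A face of the cube meets $L$ if and only if it has a vertex in $U$. In that case the intersection is star-shaped about the lowest vertex of the face. By Lemma~\ref{lem:elim}, both $Y$ and $Z$ are therefore homotopy equivalent to the poset of those $\alpha$ which extend to an element of $Y$. Applying the lemma to the other projection of $Z$, we get $Y\simeq C$. Here $C$ is the subcomplex of $L^B$ consisting of the cells $e$ with the following property: for each $x\in A$, some coordinate $t_i$ is constant on $\bigcup_{y\sim x}e_y$.

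Let $u=(u(y))_{y\in B}$ be a vertex of $C$. A cell of $L^B$ with top vertex $u$ is specified by the set of pairs $(y,i)$ with $u(y)_i=1$ along which it extends downward. Consider the condition imposed by $x\in A$.
\begin{itemize}
\item If some coordinate is $0$ on all $u(y)$ with $y\sim x$, then $x$ imposes no restriction.
\item Otherwise exactly one coordinate $i$ is constant on these $u(y)$, with value $1$, because two coordinates equal to $1$ force the third to be $0$. In this case $x$ excludes exactly the pairs $(y,i)$ with $y\sim x$.
\end{itemize}
Hence the cells of $C$ with top vertex $u$ are the faces containing $u$ of a single cube $e_u$.

Build $C$ by adding the vertices $u$, together with these cells, in increasing order of the sum of their coordinates. If $e_u$ is a point, we create a new component. Otherwise $e_u$ deformation retracts onto the union of its faces not containing $u$, which is already present, and the homotopy type does not change. So every component of $C$, and therefore of $Y$, is contractible. \qed

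\end{document}
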